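\documentclass[reqno,10pt]{amsart}
\usepackage[left=1.3in,right=1.3in,top=1in,bottom=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[teo]{Definition}
\newtheorem{ej}[teo]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\plim}{\operatorname*{\mathit{p}\text{-}lim}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Bohr}{Bohr}
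\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[On recurrence for nilsystems and homogeneous systems]{On recurrence for nilsystems and homogeneous systems of abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Katznelson's question for actions of abelian groups. We prove that if an abelian topological group acts by affine maps on a finite volume homogeneous space of a Lie group, then for every measurable set $A$ and every $\epsilon>0$, the times $h$ with $\mu(A\cap T_h^{-1}A)>\mu(A)^2-\epsilon$ contain a Bohr neighborhood of zero. In particular, sets of Bohr recurrence are sets of topological and of measurable recurrence for all $\Z^d$-nilsystems. This was known for $d=1$ and, topologically, for $\Z^d$-Weyl systems. We do not settle the question for arbitrary systems, but we show that for all the groups $\Z^d$ it is equivalent to its special case for real analytic skew products on $\T^3$.
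\end{abstract}

\maketitle

\section{Introduction}

By Poincar\'e's theorem, a set $A$ of positive measure in a measure preserving system returns to itself. Khintchine added that the times at which the overlap exceeds $\mu(A)^2-\epsilon$ have bounded gaps. For a rotation much more is true, since these times contain a Bohr neighborhood of zero. It is natural to ask how much of this last property survives in other systems.

A set of times is a set of Bohr recurrence if it meets every Bohr neighborhood of zero. Katznelson's question \cite{Kat}, which goes back to Veech \cite{Veech}, asks whether such a set must be a set of recurrence for every minimal system. Its measurable analogue has a negative answer, by a construction of K\v{r}\'{\i}\v{z} \cite{Kriz}. The topological question is open; we refer to \cite{GKR} for its history, and to \cite{Gri,Akh} for later work.

Positive answers are known for some families of systems. For $\Z$-actions, Host, Kra, and Maass \cite{HKM} treated nilsystems and their proximal extensions. Glasscock, Koutsogiannis, and Richter \cite{GKR} treated certain towers of circle extensions of rotations, including all skew products $(x,y)\mapsto(x+\alpha,y+f(x))$ on $\T^2$. For $\Z^d$-actions, Donoso, Hern\'andez, and Maass \cite[Theorem A]{DHM} gave a positive answer for minimal Weyl systems, that is, for nilsystems $G/\Gamma$ in which the identity component of $G$ is abelian. They left open the case of general $\Z^d$-nilsystems and proposed a spectral approach to it. For a single nilrotation the spectrum splits into a discrete part and a Lebesgue part, as shown by Ackelsberg, Richter, and Shalom \cite{ARS} and, without ergodicity, by Hern\'andez \cite{Her}. For $d\geq2$ this splitting fails, and recurrence is no longer governed by the maximal equicontinuous factor (Example \ref{ex:kronecker}).

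The purpose of this article is to settle the case of nilsystems, for every abelian acting group and in the form of Khintchine's theorem. Nilpotency turns out to be unnecessary. By a \emph{homogeneous $H$-system} we mean an action of $H$ by affine maps on a space $X=G/\Gamma$, where $G$ is a Lie group, $\Gamma$ is a closed subgroup, and $X$ carries a $G$-invariant probability measure $\mu$ (Definition \ref{def:hom}). Besides nilsystems, this family contains commuting translations of solvmanifolds and of $\mathrm{SL}_n(\R)/\mathrm{SL}_n(\Z)$, and commuting automorphisms of tori and nilmanifolds. Our main result is proved in Section \ref{sec:main}.

\begin{thmx}\label{thm:A}
Let $H$ be an abelian topological group and let $(X,\mu,H)$ be a homogeneous $H$-system. For every measurable set $A\subseteq X$ and every $\epsilon>0$, the set
$$\bigl\{h\in H:\ \mu(A\cap T_h^{-1}A)>\mu(A)^2-\epsilon\bigr\}$$
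contains a Bohr neighborhood of $0$. In particular, every set of $H$-Bohr recurrence is a set of recurrence, and of measurable recurrence, for every $H$-nilsystem.
\end{thmx}

Neither minimality nor ergodicity is assumed. The constant $\mu(A)^2$ is optimal, and the inequality fails if Lie groups are replaced by locally compact groups, even nilpotent ones (Examples \ref{ex:constant} and \ref{ex:lc}). For $H=\Z$ and $X$ a nilsystem, the statement can be read off from \cite{ARS,Her}.

Instead of computing the spectrum, we compute the weak limits of the action along \emph{Bohr ultrafilters}, the ultrafilters along which every character tends to $1$. These are introduced in Section \ref{sec:bohr}, and the following result is proved in Section \ref{sec:limits}.

\begin{thmx}\label{thm:B}
Let $H$ be a discrete abelian group, $(X=G/\Gamma,\mu,H)$ a homogeneous $H$-system, and $p$ a Bohr ultrafilter on $H$. Then the weak limit along $p$ of the Koopman operators of $H$ is an orthogonal projection of $L^2(\mu)$. If $G$ is connected, it is the conditional expectation onto $G/\overline{N\Gamma}$ for some closed normal subgroup $N$ of $G$.
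\end{thmx}

The deduction of a Khintchine inequality from a limit that is a projection is familiar from the theory of idempotent ultrafilters \cite{Ber}. A Bohr ultrafilter need not be idempotent, and we obtain the projection from the Mautner phenomenon \cite{Moore}, by an argument in the style of the Howe--Moore theorem \cite{HM}.

We do not answer Katznelson's question for arbitrary systems. In Section \ref{sec:skew} we show that one of the simplest non-homogeneous cases left untreated by \cite{GKR} already contains the whole problem, in every rank.

\begin{thmx}\label{thm:C}
The following statements are equivalent.
\begin{enumerate}
\item For every $d\geq1$, every set of $\Z^d$-Bohr recurrence is a set of recurrence for all minimal $\Z^d$-systems.
\item Every set of $\Z$-Bohr recurrence is a set of recurrence for all minimal $\Z$-systems.
\item Every set of $\Z$-Bohr recurrence is a set of recurrence for all the maps
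$$T\colon\T\times\T^2\to\T\times\T^2,\qquad T(x,y)=(x+\alpha,\ y+f(x)),$$
where $\alpha$ is irrational and $f\colon\T\to\R^2$ is real analytic.
\end{enumerate}
\end{thmx}

Thus an extension of the topological part of Theorem \ref{thm:A} to distal systems, or of the theorem of \cite{GKR} from circle fibers to two-dimensional fibers, would answer Katznelson's question in full.

\section{Notation, terminology, and prerequisites}

\subsection{Dynamical systems}
Throughout, $H$ is an abelian topological group, written additively, and $H_{\mathrm{dis}}$ is the same group with the discrete topology. Actions on topological spaces are jointly continuous, and $T_h$ is the transformation given by $h\in H$. An \emph{$H$-system} is an action on a compact metric space, and it is \emph{minimal} if all its orbits are dense. A factor map between $H$-systems is \emph{proximal} if $\inf_h d(T_hx,T_hx')=0$ whenever $x$ and $x'$ lie in the same fiber.

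A set $R\subseteq H$ is a \emph{set of recurrence} for an action on a topological space if for every nonempty open set $U$ there is $h\in R$ with $U\cap T_h^{-1}U\neq\emptyset$. It is a \emph{set of measurable recurrence} for an action preserving a probability measure $\mu$ if for every $A$ with $\mu(A)>0$ there is $h\in R$ with $\mu(A\cap T_h^{-1}A)>0$. When $\mu$ has full support, the second property implies the first.

If $a$ is an invertible map preserving $\mu$, we write $\pi(a)f=f\circ a^{-1}$ for $f\in L^2(\mu)$. The \emph{Koopman operators} of $H$ are $\pi_h=\pi(T_h)$. When a topological group acts on a locally compact space preserving a Radon probability measure, $\pi$ is strongly continuous, as one checks on compactly supported continuous functions.

\subsection{Homogeneous systems}
Let $G$ be a Lie group, not necessarily connected, with identity component $G_0$ and Lie algebra $\g$. We fix a norm on $\g$. Let $\Gamma\leq G$ be a closed subgroup such that $X=G/\Gamma$ has a $G$-invariant probability measure $\mu$. This measure is unique and has full support. We denote the base point $\Gamma$ of $X$ by $e_X$.

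\begin{defn}\label{def:hom}
A bijection $a\colon X\to X$ is \emph{affine} if there is a Lie group automorphism $\sigma$ of $G$ such that
$$a(gx)=\sigma(g)a(x)\qquad\text{for all }g\in G,\ x\in X.$$
A \emph{homogeneous $H$-system} $(X,\mu,H)$ is an action of $H$ on $X$ by affine maps. It is an \emph{$H$-nilsystem} if $G$ is nilpotent, $\Gamma$ is discrete and cocompact, and every $T_h$ is a left translation.
\end{defn}

The translation by $b\in G$ is affine, with $\sigma(g)=bgb^{-1}$. Affine maps are diffeomorphisms, they form a group $\Aff(X)$, and they preserve $\mu$ by uniqueness. They satisfy
\begin{equation}\label{eq:conj}
\pi(a)\pi(g)=\pi(\sigma(g))\pi(a)\qquad\text{for all }g\in G.
\end{equation}
If $G$ acts effectively on $X$, then $\sigma=\sigma_a$ is determined by $a$.

The next two lemmas describe homogeneous factors and compact sets of affine maps.

\begin{lema}\label{lem:factor}
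Let $N$ be a closed normal subgroup of $G$, let $X'=G/\overline{N\Gamma}$, and let $q\colon X\to X'$ be the projection. Then $f\mapsto f\circ q$ identifies $L^2(X',q_*\mu)$ with the space $L^2(\mu)^N$ of $N$-invariant vectors. An affine map of $X$ whose automorphism satisfies $\sigma(N)=N$ induces an affine map of $X'$, viewed as a homogeneous space of $G/N$.
\end{lema}

\begin{proof}
As $N$ is normal, the fiber of $q$ through $x$ is $\overline{Nx}$. An affine map $a$ with $\sigma(N)=N$ sends $\overline{Nx}$ onto $\overline{Na(x)}$, which proves the second assertion.

Functions lifted from $X'$ are clearly $N$-invariant. Conversely, $L^2(\mu)^N$ is closed and $G$-invariant, and its bounded elements are dense in it by truncation. If $f$ is such an element and $\psi\in C_c(G)$, then $x\mapsto\int\psi(g)f(g^{-1}x)\,dg$ is continuous and belongs to $L^2(\mu)^N$. Since $\mu$ has full support, this function is constant on each set $\overline{Nx}$, so it factors through $q$. Letting $\psi$ run through an approximate identity, we conclude.
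\end{proof}

\begin{lema}\label{lem:compact}
Assume that $G$ is connected and acts effectively on $X$. Then $\Aff(X)$ has a locally compact Hausdorff group topology for which its action on $X$ is continuous, and for which the sets
$$\Aff_M(X)=\bigl\{a:\ \norm{d\sigma_a}\leq M,\ \norm{d\sigma_a^{-1}}\leq M\bigr\},\qquad M\geq1,$$
are relatively compact.
\end{lema}

\begin{proof}
Since $G$ is connected, $\tau\mapsto d\tau$ identifies $\Aut(G)$ with a closed subgroup of $\mathrm{GL}(\g)$, which acts continuously on $G$. The subgroup $\Aut(G,\Gamma)=\{\tau:\tau(\Gamma)=\Gamma\}$ is closed. The locally compact group $L=G\rtimes\Aut(G,\Gamma)$ acts continuously on $X$ by the affine maps $(b,\tau)\cdot g\Gamma=b\tau(g)\Gamma$.

Every $a\in\Aff(X)$ arises in this way. Indeed, choose any $b$ with $a(e_X)=b\Gamma$. Comparing stabilizers gives $\sigma_a(\Gamma)=b\Gamma b^{-1}$, so $\tau(g)=b^{-1}\sigma_a(g)b$ defines an element of $\Aut(G,\Gamma)$, and $(b,\tau)$ acts as $a$. Hence $\Aff(X)$ is the quotient of $L$ by a closed normal subgroup, and we give it the quotient topology.

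Let $B_t=\exp\{Z\in\g:\norm{Z}\leq t\}$ and $c=\mu(B_1e_X)>0$. Take a compact set $C\subseteq X$ with $\mu(C)>1-c$. If $a\in\Aff_M(X)$, then $a(B_1e_X)$ has measure $c$ and is contained in $B_Ma(e_X)$. Thus $B_Ma(e_X)$ meets $C$, and $a(e_X)$ lies in the compact set $B_M^{-1}C$. We can therefore choose $b$ in a compact subset of $G$ that does not depend on $a$. Then $d\tau=\Ad(b)^{-1}d\sigma_a$ and its inverse are uniformly bounded, so $(b,\tau)$ stays in a compact subset of $L$.
\end{proof}

\subsection{The Mautner phenomenon}
All unitary representations are strongly continuous. We use the following theorem of Moore.

\begin{teo}[{\cite[Theorem 1.1]{Moore}}]\label{thm:moore}
Let $G$ be a connected Lie group and $Y\in\g$. There is an ideal $\mathfrak h$ of $\g$ with the following two properties.
\begin{enumerate}
\item The operators induced on $\g/\mathfrak h$ by $\Ad(\exp tY)$, $t\in\R$, form a relatively compact group.
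\item In every unitary representation of $G$, a vector fixed by $\exp(\R Y)$ is fixed by the connected subgroup with Lie algebra $\mathfrak h$.
\end{enumerate}
\end{teo}

\begin{cor}\label{cor:mautner}
Let $\pi$ be a unitary representation of a connected Lie group $G$, and let $Y\in\g$ be nonzero with $\ad Y$ nilpotent. If $\exp(\R Y)$ fixes every vector of a subspace $\V$, then so does some nontrivial normal subgroup of $G$.
\end{cor}

\begin{proof}
Let $\mathfrak h$ be as in Theorem \ref{thm:moore}. On $\g/\mathfrak h$ the map $t\mapsto\Ad(\exp tY)$ is polynomial and bounded, hence constant. So $[Y,\g]\subseteq\mathfrak h$, and $\mathfrak h+\R Y$ is a nonzero ideal. The corresponding connected subgroup is normal and fixes every vector of $\V$.
\end{proof}

For nilsystems we only need this corollary when $G$ is nilpotent, and then it has a short direct proof. If $Y$ is central, take $\exp(\R Y)$. Otherwise, since $\ad Y$ is nilpotent and nonzero, there is $Z\in\g$ with $[Y,Z]\neq0$ and $[Y,[Y,Z]]=0$. Conjugation by $\exp(tY)$ takes $\exp(sZ/t)$ to $\exp(sZ/t+s[Y,Z])$. Thus, for $v\in\V$ and $s\in\R$,
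$$\norm{\pi(\exp(sZ/t+s[Y,Z]))v-v}=\norm{\pi(\exp(sZ/t))v-v}\xrightarrow[t\to\infty]{}0.$$
So we can replace $Y$ by $[Y,Z]$. As $\g$ is nilpotent, finitely many replacements lead to a central element.

\section{Bohr recurrence for abelian groups}\label{sec:bohr}

\subsection{Bohr sets and Bohr ultrafilters}
A \emph{character} of $H$ is a continuous homomorphism $H\to\mathbb S^1$. The \emph{Bohr neighborhoods of $0$} are the sets
$$\Bohr(\chi_1,\ldots,\chi_k;\epsilon)=\{h\in H:\ |\chi_i(h)-1|<\epsilon\text{ for }1\leq i\leq k\},$$
where the $\chi_i$ are characters and $\epsilon>0$. A set containing one of them is called an \emph{$H$-Bohr$_0$ set}. A set of \emph{$H$-Bohr recurrence} is one that meets all of them.

The following lemma will allow us to forget the topology of $H$.

\begin{lema}\label{lem:discrete}
If $B$ is an $H_{\mathrm{dis}}$-Bohr$_0$ set and $O$ is a neighborhood of $0$ in $H$, then $B+O$ is an $H$-Bohr$_0$ set.
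\end{lema}

\begin{proof}
As $H$ is abelian, the sets $B+O$ form a basis of neighborhoods of $0$ for a group topology, which is coarser than that of $H$. It is totally bounded, because finitely many translates of each $B$ cover $H$. Its Hausdorff completion $K$ is therefore a compact abelian group. The canonical homomorphism $\iota\colon H\to K$ is continuous, and $B+O$ contains the preimage of a neighborhood of $0$ in $K$. That neighborhood contains a set $\Bohr(\chi_1,\ldots,\chi_k;\epsilon)$ of $K$, so $B+O\supseteq\Bohr(\chi_1\circ\iota,\ldots,\chi_k\circ\iota;\epsilon)$.
\end{proof}

\begin{defn}
Let $H$ be discrete. An ultrafilter $p$ on $H$ is a \emph{Bohr ultrafilter} if it contains all Bohr$_0$ sets or, equivalently, if $\plim_h\chi(h)=1$ for every character $\chi$.
\end{defn}

Since the Bohr$_0$ sets form a filter, a set is Bohr$_0$ if and only if it belongs to every Bohr ultrafilter.

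\begin{lema}\label{lem:ultra}
Let $p$ be a Bohr ultrafilter on a discrete abelian group $H$.
\begin{enumerate}
\item If $H'\leq H$, then no coset of $H'$ other than $H'$ itself belongs to $p$. In particular, $p$ contains every subgroup of finite index. If $H'\in p$, then the restriction of $p$ to $H'$ is a Bohr ultrafilter on $H'$.
\item Let $\phi$ be a homomorphism from $H$ to a locally compact Hausdorff group $L$. If $\phi(E)$ is relatively compact for some $E\in p$, then $\plim_h\phi(h)=e_L$.
\end{enumerate}
\end{lema}

\begin{proof}
(1) If $k\notin H'$, there is a character that is trivial on $H'$ and nontrivial at $k$, so $k+H'\notin p$. The last assertion holds because every character of $H'$ extends to $H$.

(2) The limit $a=\plim_h\phi(h)$ exists by compactness, and it lies in the locally compact abelian group $\overline{\phi(H)}$. For each character $\chi$ of this group we have $\chi(a)=\plim_h\chi(\phi(h))=1$. Since characters separate points, $a=e_L$.
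\end{proof}

\subsection{Lifting recurrence}
The next fact is due to Host, Kra, and Maass \cite{HKM} for $H=\Z$, and is stated for locally compact abelian groups in \cite[Section 3]{DHM}. We include the short argument.

\begin{prop}\label{prop:lift}
Fix $R\subseteq H$. Within the class of minimal $H$-systems, the property of having $R$ as a set of recurrence passes to factors, inverse limits, and proximal extensions.
\end{prop}

\begin{proof}
For factors, take preimages of open sets. In an inverse limit, every nonempty open set contains the preimage of a nonempty open set at some finite stage.

Let $X\to Y$ be proximal, with $R$ a set of recurrence for $Y$. The sets $\{y:\inf_{h\in R}d(T_hy,y)<1/n\}$ are open and dense. By Baire's theorem there are $y\in Y$ and $h_n\in R$ with $T_{h_n}y\to y$. Take $x$ above $y$. After passing to a subsequence, $T_{h_n}x$ converges to a point $x'$ above $y$.

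Given a nonempty open set $U\subseteq X$, let $\delta$ be a Lebesgue number for the cover of $X$ by the translates of $U$. Choose $k\in H$ with $d(T_kx,T_kx')<\delta$. For large $n$, the points $T_kx$ and $T_{h_n}T_kx$ lie in the same translate of $U$. By commutativity, $U\cap T_{h_n}^{-1}U\neq\emptyset$.
\end{proof}

\section{Weak limits along Bohr ultrafilters}\label{sec:limits}

In this section $H$ is discrete and $p$ is a Bohr ultrafilter on $H$. For a measure preserving action of $H$ we write
$$W=\plim_h\pi_h,$$
where the limit is taken in the weak operator topology. Then $W^*=\plim_h\pi_{-h}$. Since $H$ is abelian, $W$ commutes with every $\pi_h$, and hence with $W^*$. So $W$ is normal, $\ker W=\ker W^*$, and
\begin{equation}\label{eq:range}
\V:=\overline{\ran W}=\overline{\ran W^*}\qquad\text{satisfies}\qquad\pi_h\V=\V\ \text{ for all }h\in H.
\end{equation}

\subsection{Homogeneous systems}
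The idea is to divide by the largest normal subgroup of $G$ that fixes $\V$ pointwise. On the resulting factor the derivatives of the maps $T_h$ are bounded along $p$, and Lemma \ref{lem:ultra} forces $T_h$ to converge to the identity.

\begin{proof}[Proof of Theorem \ref{thm:B}]
In Steps 1--3 we assume that $G$ is connected. For each $h$, let $\sigma_h$ be an automorphism associated with $T_h$.

\smallskip
\emph{Step 1: passing to a factor.} Let
$$F=\{g\in G:\ \pi(g)v=v\text{ for all }v\in\V\},\qquad N=\bigcap_{g\in G}gFg^{-1}.$$
Then $N$ is closed, and it is the largest normal subgroup of $G$ contained in $F$. By \eqref{eq:conj} and \eqref{eq:range} we have $\sigma_h(F)=F$, and therefore $\sigma_h(N)=N$. By Lemma \ref{lem:factor}, $X'=G/\overline{N\Gamma}$ is a homogeneous $H$-system for the group $G/N$, and $L^2(X')=L^2(\mu)^N\supseteq\V$.

Let $P$ be the orthogonal projection onto $L^2(X')$. From \eqref{eq:range} we get $W=PW$ and $W^*=PW^*$, so $W=PWP$. We want to show that $W=P$, and for this it suffices to show that $W$ is the identity on $L^2(X')$. The restriction of $W$ to this space is the weak limit for the system $X'$, and the closure of its range is still $\V$. Replacing $(G,X)$ by $(G/N,X')$, we have to prove that $W=I$ under the assumption that
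\begin{equation}\label{eq:star}
\text{no nontrivial normal subgroup of $G$ fixes every vector of $\V$.}
\end{equation}
This assumption implies that $G$ acts effectively on $X$. We may suppose that $\g\neq0$, since otherwise $X$ is a point.

\smallskip
\emph{Step 2: the derivatives are bounded along $p$.} Put $D_h=d\sigma_h$, so that $D_{-h}=D_h^{-1}$. Suppose that $\plim_h\norm{D_h}=\infty$. Choose $Z_h\in\g$ with $\norm{Z_h}=\norm{D_h}^{-1}$ such that $Y_h=D_hZ_h$ has norm $1$. Then
$$\plim_hZ_h=0,\qquad Y:=\plim_hY_h\ \text{ has norm }1.$$
Since $\ad Y_h=D_h(\ad Z_h)D_h^{-1}$, the characteristic polynomials of $\ad Y_h$ and $\ad Z_h$ agree. Taking limits, we see that $\ad Y$ is nilpotent.

Let $t\in\R$ and $f,f'\in L^2(\mu)$. As $\sigma_h(\exp tZ_h)=\exp tY_h$, equation \eqref{eq:conj} gives
$$\bigl\langle\pi_hf,\ \pi(\exp(-tY_h))f'\bigr\rangle=\bigl\langle\pi_h\,\pi(\exp tZ_h)f,\ f'\bigr\rangle.$$
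Along $p$, the vectors $\pi(\exp(-tY_h))f'$ and $\pi(\exp tZ_h)f$ converge in norm to $\pi(\exp(-tY))f'$ and $f$, respectively. We obtain
$$\bigl\langle Wf,\pi(\exp(-tY))f'\bigr\rangle=\langle Wf,f'\rangle,$$
that is, $\pi(\exp tY)W=W$. Thus $\exp(\R Y)$ fixes every vector of $\V$. By Corollary \ref{cor:mautner}, this contradicts \eqref{eq:star}.

Hence $\plim_h\norm{D_h}<\infty$. The same argument with $-h$ and $W^*$ in place of $h$ and $W$ shows, thanks to \eqref{eq:range}, that $\plim_h\norm{D_h^{-1}}<\infty$.

\smallskip
\emph{Step 3: convergence to the identity.} By Step 2 there is $M$ such that the set $\{h:T_h\in\Aff_M(X)\}$ belongs to $p$. By Lemma \ref{lem:compact} and Lemma \ref{lem:ultra}(2), $T_h$ converges along $p$ to the identity of $\Aff(X)$. The representation $\pi$ of $\Aff(X)$ is strongly continuous, so $W=I$. This proves the theorem for connected $G$.

\smallskip
\emph{Step 4: the general case.} The connected components of $X$ are the orbits of $G_0$. They are open and are permuted transitively by $G$, so they all have the same positive measure, and there are finitely many of them, say $X_1,\ldots,X_m$. The subgroup $H'\leq H$ that preserves each $X_i$ has finite index. By Lemma \ref{lem:ultra}(1), $H'\in p$ and $p$ restricts to a Bohr ultrafilter on $H'$.

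Automorphisms of $G$ preserve $G_0$. So each $X_i$, with its normalized measure, is a homogeneous $H'$-system for the connected group $G_0$. By the connected case, $W$ acts as an orthogonal projection on each summand of $L^2(\mu)=\bigoplus_iL^2(X_i)$.
\end{proof}

\subsection{Compact groups}
For compact groups the conclusion holds with no Lie structure. This covers, for instance, commuting affine maps of solenoids and of infinite dimensional tori.

\begin{prop}\label{prop:compact}
Let $H$ act by affine maps $T_hx=b_h\tau_h(x)$ on a compact metrizable group $K$ with Haar measure $\mu$, where $b_h\in K$ and $\tau_h\in\Aut(K)$. Then $W$ is an orthogonal projection.
\end{prop}

\begin{proof}
By the Peter--Weyl theorem, $L^2(\mu)$ is the orthogonal sum of the finite dimensional spaces $E_\rho$ spanned by the matrix coefficients of the irreducible representations $\rho$. The operators $\pi_h$ permute these spaces. Let $H_\rho$ be the stabilizer of $E_\rho$.

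If $H_\rho\in p$, apply Lemma \ref{lem:ultra} to the homomorphism from $H_\rho$ to the unitary group of $E_\rho$. It shows that $W$ is the identity on $E_\rho$. If $H_\rho\notin p$, then no coset of $H_\rho$ belongs to $p$. For each $\rho'$, the set $\{h:\pi_hE_\rho=E_{\rho'}\}$ is empty or is such a coset, so $WE_\rho\perp E_{\rho'}$. In this case $W$ vanishes on $E_\rho$.
\end{proof}

\section{Recurrence in homogeneous systems}\label{sec:main}

\subsection{The main theorem}
We return to an arbitrary abelian topological group $H$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Write $\varphi(h)=\mu(A\cap T_h^{-1}A)=\langle\pi_h1_A,1_A\rangle$. Let $p$ be a Bohr ultrafilter on $H_{\mathrm{dis}}$. By Theorem \ref{thm:B}, $W=\plim_h\pi_h$ is an orthogonal projection, and clearly $W1=1$. By the Cauchy--Schwarz inequality,
$$\plim_h\varphi(h)=\norm{W1_A}^2\geq|\langle W1_A,1\rangle|^2=\mu(A)^2.$$
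Hence $B=\{h:\varphi(h)>\mu(A)^2-\epsilon/2\}$ belongs to every such $p$, and so it is an $H_{\mathrm{dis}}$-Bohr$_0$ set.

The set $O=\{k\in H:\norm{\pi_k1_A-1_A}<\epsilon/2\}$ is a neighborhood of $0$, and $|\varphi(h+k)-\varphi(h)|<\epsilon/2$ for all $h\in H$ and $k\in O$. Therefore $\varphi>\mu(A)^2-\epsilon$ on $B+O$, which is an $H$-Bohr$_0$ set by Lemma \ref{lem:discrete}.

If $\mu(A)>0$, we take $\epsilon=\mu(A)^2$ and find that every set of $H$-Bohr recurrence contains an $h$ with $\varphi(h)>0$. Since $\mu$ has full support, this applies to every nonempty open set.
\end{proof}

\begin{cor}
Let $R$ be a set of $H$-Bohr recurrence.
\begin{enumerate}
\item For every measurable set $A$ we have
$$\sup_{h\in R}\mu(A\cap T_h^{-1}A)\geq\mu(A)^2$$
in all homogeneous $H$-systems, in all actions of $H$ by affine maps on compact metrizable groups, and in all measure preserving systems obtained from these by taking factors and inverse limits.
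\item $R$ is a set of recurrence for every minimal $H$-system obtained from minimal $H$-nilsystems by taking factors, inverse limits, and proximal extensions.
\end{enumerate}
\end{cor}

\begin{proof}
For homogeneous systems, (1) is Theorem \ref{thm:A}. For compact groups the same proof applies, with Proposition \ref{prop:compact} in place of Theorem \ref{thm:B}. The inequality obviously passes to factors. It passes to inverse limits because both sides are continuous in $A$ for the distance $\mu(A\triangle A')$. Part (2) follows from Theorem \ref{thm:A} and Proposition \ref{prop:lift}.
\end{proof}

\subsection{Examples}
The first two examples are built on the minimal Weyl system $T_1(x,y)=(x+\alpha,y+x)$ on $\T^2$, with $\alpha$ irrational.

\begin{ej}\label{ex:constant}
If $A=\T\times I$ for an interval $I$, then $\mu(A\cap T_1^{-n}A)=\mu(A)^2$ for all $n\neq0$. Every Bohr neighborhood of $0$ in $\Z$ is infinite, so the constant in Theorem \ref{thm:A} cannot be increased.
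\end{ej}

\begin{ej}\label{ex:kronecker}
Let $T_2(x,y)=(x,y+\beta)$, with $\beta$ irrational. The eigenfunctions of $T_1$ depend only on $x$, so the maximal equicontinuous factor of the $\Z^2$-system $(\T^2,T_1,T_2)$ is the first coordinate. The set of $(0,n)$ such that $n\beta$ is at distance more than $1/4$ from $\Z$ acts trivially on this factor, but it is not a set of recurrence for the system. Moreover, $e^{2\pi iy}$ is orthogonal to all the eigenfunctions of the system, while its correlations along $T_2$ have modulus $1$. This is why the factor in Theorem \ref{thm:B} has to depend on $p$.
\end{ej}

The last example is close in spirit to known counterexamples in polynomial recurrence; compare \cite{BFM,Zel}.

\begin{ej}\label{ex:lc}
Let $Z=\F_2^{\N}$, and let $H$ be the discrete group of polynomial functions $Q\colon Z\to\F_2$ of degree at most $2$ in finitely many coordinates. The maps $(z,t)\mapsto(z+v,t+Q(z))$ of $X=Z\times\F_2$ form a locally compact $3$-step nilpotent group $G\cong Z\ltimes H$. It acts transitively with discrete stabilizers and preserves the Haar measure $\mu$ of $X$. Its subgroup $H$ acts by translations. Let
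$$R=\{\ell_1+\ell_2+\ell_1\ell_2:\ \ell_1,\ell_2\in H\text{ are linearly independent linear forms}\}.$$

Every Bohr neighborhood of $0$ in $H$ contains a subgroup $H'$ of finite index. Choose a linear form $\ell_1\neq0$ in $H'$. The linear forms $\ell$ with $\ell\in H'$ and $\ell_1\ell\in H'$ form an infinite group, so we can choose $\ell_2\notin\{0,\ell_1\}$ among them. Thus $R$ meets $H'$, and $R$ is a set of Bohr recurrence.

Each $Q\in R$ vanishes exactly where $\ell_1=\ell_2=0$. So for $A=Z\times\{0\}$ and all $Q\in R$,
$$\mu(A\cap T_Q^{-1}A)=\tfrac18<\tfrac14=\mu(A)^2.$$
\end{ej}

\section{Katznelson's question and skew products on $\T^3$}\label{sec:skew}

We now prove Theorem \ref{thm:C}. We use the coloring form of the question from \cite{Kat}, and we glue dilates of finite sets as in \cite{Kriz}. The cocycle will be a lacunary sum of coboundaries, as in \cite{Fur} and \cite[Theorem B]{GKR}. The additional point is that two real coordinates suffice to interpolate a coloring continuously while keeping it proper.

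\subsection{From colorings to plane curves}
A coloring $c$ of $\Z^d$ is \emph{$S$-proper} if $c(n+s)\neq c(n)$ for all $n\in\Z^d$ and $s\in S$. We call $S\subseteq\Z^d$ \emph{$k$-recurrent} if it meets $\Bohr(\chi_1,\ldots,\chi_k;1/k)$ for every choice of $k$ characters. The image of a $k$-recurrent set under a homomorphism to $\Z$ is $k$-recurrent. A set that is $k$-recurrent for every $k$ is a set of Bohr recurrence.

\begin{lema}\label{lem:color}
Suppose that statement (1) of Theorem \ref{thm:C} fails. Then there is $r\in\N$ with the following property. For every $k\in\N$ there are a finite $k$-recurrent set $S_k\subseteq\Z$, an integer $N_k\geq1$, and an $S_k$-proper coloring $c_k\colon\Z\to\{0,\ldots,r-1\}$ of period $N_k$.
\end{lema}

\begin{proof}
There are a set $R\subseteq\Z^d$ of Bohr recurrence, a minimal $\Z^d$-system $X$, and a nonempty open set $U$ with $U\cap T_s^{-1}U=\emptyset$ for all $s\in R$. Cover $X$ by translates $U_1,\ldots,U_{r_0}$ of $U$ and fix $x\in X$. Then $c(n)=\min\{j:T_nx\in U_j\}$ is an $R$-proper coloring of $\Z^d$. We take $r=2^dr_0$.

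Fix $k$. For each $s\in R$, the $k$-tuples of characters with $s\in\Bohr(\chi_1,\ldots,\chi_k;1/k)$ form an open subset of $(\T^d)^k$, and these open sets cover $(\T^d)^k$. By compactness, $R$ has a finite $k$-recurrent subset $R_k$. Choose an integer $L>\max_{s\in R_k}\norm{s}_\infty$ and define
$$\psi(n)=\sum_{i=1}^dn_i(2L)^{i-1},\qquad S_k=\psi(R_k),\qquad N_k=(2L)^d.$$
For $t\in\Z$, let $\delta(t)\in\{0,\ldots,2L-1\}^d$ be the vector of digits determined by $\psi(\delta(t))\equiv t\pmod{N_k}$. Let the color $c_k(t)$ record $c(\delta(t))$ together with the $d$ bits $\lfloor\delta_i(t)/L\rfloor$. This coloring has period $N_k$ and uses at most $r$ colors.

Suppose that $c_k(t+\psi(s))=c_k(t)$ with $s\in R_k$, and put $w=\delta(t+\psi(s))-\delta(t)-s$. The bits agree, so $|w_i|<2L$ for all $i$. Also $\psi(w)\equiv0\pmod{N_k}$. Reducing modulo $2L,(2L)^2,\ldots,(2L)^d$ in turn gives $w=0$. Then $c(\delta(t)+s)=c(\delta(t))$, which is a contradiction.
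\end{proof}

For $v\in\R^2$ we write $|v|$ for the supremum norm and $\norm{v}_{\T^2}$ for the corresponding distance from $v$ to $\Z^2$.

\begin{lema}\label{lem:curve}
Let $S\subseteq\Z$ and let $c\colon\Z\to\{0,\ldots,r-1\}$ be an $S$-proper coloring of period $N$. There is a trigonometric polynomial $P\colon\T\to\R^2$ such that
$$\norm{P(\theta+s/N)-P(\theta)}_{\T^2}\geq\frac1{2r}\qquad\text{for all }\theta\in\T,\ s\in S.$$
\end{lema}

\begin{proof}
Let $\gamma\colon\R\to\R^2$ be the piecewise linear curve with nodes
$$\gamma(j)=(c(j),c(j)),\qquad\gamma(j+\tfrac12)=(c(j),c(j+1)),\qquad j\in\Z.$$
Its first coordinate equals $c(j)$ on $[j,j+\frac12]$, and its second coordinate equals $c(j+1)$ on $[j+\frac12,j+1]$. So for all $t\in\R$ and $s\in S$, one coordinate of $\gamma(t+s)-\gamma(t)$ is a nonzero integer of absolute value less than $r$. The continuous map $\theta\mapsto\gamma(N\theta)/r$ on $\T$ therefore satisfies the inequality with $1/r$ on the right. Take for $P$ a trigonometric polynomial within $1/(4r)$ of this map.
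\end{proof}

\subsection{The skew product}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Clearly (1) implies (2). Assume (2), and let $T$ be as in (3). A minimal subset of $\T\times\T^2$ projects onto $\T$. Its translates in the $y$ direction are again minimal, and they cover the space. So every nonempty open set meets a minimal subsystem, and (3) follows.

Now suppose that (1) fails. We construct a counterexample to (3). Take $r$, $S_k$, $N_k$, $c_k$ from Lemma \ref{lem:color}, and let $P_k$ be given by Lemma \ref{lem:curve}. Fix nondecreasing sequences $\Lambda_k,M_k\geq1$ such that $P_k$ is $\Lambda_k$-Lipschitz and $S_k\subseteq[-M_k,M_k]$.

Put $q_1=1$. Once $q_k$ is defined, choose an integer $u_k$ so large that
\begin{equation}\label{eq:large}
u_k\geq100\,r\,2^k\,k\,\Lambda_kM_{k+1}
\end{equation}
and that the entire extension of $P_k$ satisfies
\begin{equation}\label{eq:strip}
|P_k(q_kz+\beta)-P_k(q_kz)|\leq2^{-k}\qquad\text{for }|\operatorname{Im}z|\leq1,\ 0\leq\beta\leq2/u_k.
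\end{equation}
Then set $m_k=u_kq_k$ and $q_{k+1}=N_km_kq_k$. Note that $q_k$ divides $m_k$, that $m_k$ divides $q_{k+1}$, and that $q_k/q_{k+1}\leq1/m_k\leq1/u_k\leq1/2$.

Define $\alpha=\sum_{k\geq1}1/q_k$. Modulo $1$ we have
$$q_k\alpha\equiv\beta_k:=\sum_{i>k}\frac{q_k}{q_i},\qquad0<\beta_k\leq\frac2{m_k}\leq\frac2{u_k}.$$
Since the $\beta_k$ are positive and tend to $0$, the number $\alpha$ is irrational. By \eqref{eq:strip}, the series
$$f(x)=\sum_{j\geq1}\bigl(P_j(q_jx+\beta_j)-P_j(q_jx)\bigr)$$
converges uniformly on a complex strip, so $f\colon\T\to\R^2$ is real analytic. Each term is a coboundary over the rotation by $\alpha$. Hence the associated skew product satisfies $T^n(x,y)=(x+n\alpha,y+f_n(x))$ for all $n\in\Z$, where
$$f_n(x)=\sum_{j\geq1}\bigl(P_j(q_jx+nq_j\alpha)-P_j(q_jx)\bigr).$$

Let $R'=\bigcup_km_kS_k$. Each $m_kS_k$ is $k$-recurrent, so $R'$ is a set of Bohr recurrence. Fix $n=m_ks$ with $s\in S_k$. We estimate the terms of $f_n(x)$ using \eqref{eq:large} and the congruence
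$$m_k\alpha\equiv\frac1{N_kq_k}+\eta_k\pmod1,\qquad\text{where}\quad0<\eta_k:=\sum_{i\geq k+2}\frac{m_k}{q_i}\leq\frac{2m_k}{q_{k+2}}\leq\frac1{q_k}.$$

\emph{The terms $j<k$.} The number $nq_j\alpha$ is within $2M_kq_j/q_k\leq2M_k/u_{k-1}$ of an integer. So, when $k\geq2$, these terms have total norm at most
$$\frac{2(k-1)\Lambda_{k-1}M_k}{u_{k-1}}\leq\frac1{100r}.$$

\emph{The term $j=k$.} We have $nq_k\alpha\equiv s/N_k+sq_k\eta_k$, and $q_k\eta_k\leq2q_{k+1}/q_{k+2}\leq2/u_{k+1}$. So this term differs from $P_k(q_kx+s/N_k)-P_k(q_kx)$ by at most
$$\frac{2\Lambda_kM_k}{u_{k+1}}\leq\frac1{100r}.$$

\emph{The terms $j>k$.} Here $nq_j\alpha\equiv n\beta_j$. Since $m_k\leq q_j$, we have $|n\beta_j|\leq2M_km_k/m_j\leq2M_k/u_j$. So these terms have total norm at most
$$\sum_{j>k}\frac{2\Lambda_jM_k}{u_j}\leq\frac1{100r}.$$

Combining the three estimates with Lemma \ref{lem:curve}, we obtain
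$$\norm{f_n(x)}_{\T^2}\geq\frac1{2r}-\frac3{100r}>\frac1{4r}\qquad\text{for all }x\in\T,\ n\in R'.$$
The open set $U=\T\times\{y:\norm{y}_{\T^2}<1/(8r)\}$ therefore satisfies $U\cap T^{-n}U=\emptyset$ for every $n\in R'$, and (3) fails.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARS} E.~Ackelsberg, F.~K. Richter, and O.~Shalom, \emph{On the maximal spectral type of nilsystems}, Proc. Amer. Math. Soc. Ser. B \textbf{11} (2024), 469--480.

\bibitem{Akh} S.~Akhmedli, \emph{Hidden frequencies in topological dynamical systems}, arXiv:2611.12722.

\bibitem{Ber} V.~Bergelson, \emph{Ergodic Ramsey theory---an update}, in: Ergodic theory of $\Z^d$ actions, London Math. Soc. Lecture Note Ser. 228, Cambridge Univ. Press, 1996, 1--61.

\bibitem{BFM} V.~Bergelson, H.~Furstenberg, and R.~McCutcheon, \emph{IP-sets and polynomial recurrence}, Ergodic Theory Dynam. Systems \textbf{16} (1996), 963--974.

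\bibitem{DHM} S.~Donoso, F.~Hern\'andez, and A.~Maass, \emph{On recurrence for $\Z^d$-Weyl systems}, arXiv:2402.16838.

\bibitem{Fur} H.~Furstenberg, \emph{Strict ergodicity and transformation of the torus}, Amer. J. Math. \textbf{83} (1961), 573--601.

\bibitem{GKR} D.~Glasscock, A.~Koutsogiannis, and F.~K. Richter, \emph{On Katznelson's question for skew-product systems}, Bull. Amer. Math. Soc. \textbf{59} (2022), 569--606.

\bibitem{Gri} J.~T. Griesmer, \emph{Special cases and equivalent forms of Katznelson's problem on recurrence}, arXiv:2108.02190.

\bibitem{Her} F.~Hern\'andez, \emph{Structure and spectrum of nonergodic nilsystems}, arXiv:2602.21021.

\bibitem{HKM} B.~Host, B.~Kra, and A.~Maass, \emph{Variations on topological recurrence}, Monatsh. Math. \textbf{179} (2016), 57--89.

\bibitem{HM} R.~E. Howe and C.~C. Moore, \emph{Asymptotic properties of unitary representations}, J. Funct. Anal. \textbf{32} (1979), 72--96.

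\bibitem{Kat} Y.~Katznelson, \emph{Chromatic numbers of Cayley graphs on $\Z$ and recurrence}, Combinatorica \textbf{21} (2001), 211--219.

\bibitem{Kriz} I.~K\v{r}\'{\i}\v{z}, \emph{Large independent sets in shift-invariant graphs: solution of Bergelson's problem}, Graphs Combin. \textbf{3} (1987), 145--158.

\bibitem{Moore} C.~C. Moore, \emph{The Mautner phenomenon for general unitary representations}, Pacific J. Math. \textbf{86} (1980), 155--169.

\bibitem{Veech} W.~A. Veech, \emph{The equicontinuous structure relation for minimal Abelian transformation groups}, Amer. J. Math. \textbf{90} (1968), 723--732.

\bibitem{Zel} R.~Zelada, \emph{Polynomial maps which are not good for nice recurrence and applications}, arXiv:2607.27582.

\end{thebibliography}

\end{document}
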